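\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\w}{{\bf w}}
\newcommand{\dd}{{\tt d}}
\newcommand{\di}{\,{\rm d}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\begin{center}
{\Large\bf WICK POWER SERIES WITHOUT\\[4pt] A PRESCRIBED HILBERT MAJORANT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a series in the Wick powers of a free field with an indefinite metric can be realized in a Krein space on exactly those Gelfand--Shilov spaces on which the series for its vacuum expectation values converge absolutely. For the spaces used in local theory, we obtain an explicit criterion that involves the two-point function itself instead of its Hilbert majorant. For arbitrary coefficients, it guarantees a realization in the Fock space after an equivalent renorming of each $m$-particle subspace. For regular indicator functions, it is also necessary for a realization in any Krein space. In particular, the normal exponential of the dipole field does not need test functions that are analytic in momentum space, although every majorant of Fock type requires them in a local theory.
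\end{abstract}

\section{Introduction}

This paper is concerned with the test functions on which a series
\begin{equation}
\sum_{k=0}^\infty d_k\,\wick{\phi^k}(x)
\label{series}
\end{equation}
in the Wick powers of a free field defines an operator-valued generalized function. For a positive metric, the question goes back to Jaffe \cite{J} and Rieckers \cite{R}. It is then a question about the Wightman functions, since these determine the norms of vectors. For an indefinite metric, convergence refers to an auxiliary Hilbert scalar product. After Wightman \cite{W} had posed the problem, the normal exponentials of the two-dimensional massless field and of the dipole field were studied in \cite{P,MoS,Mo}. Their operator realizations turned out to admit fewer test functions than their Wightman functions. Developing the method of \cite{So}, Smirnov and Soloviev found a general sufficient condition for convergence on a Gelfand--Shilov space $S^b_a$ (Theorem 3 in \cite{SS1}). It is expressed through bounds on the Hilbert majorant $w_{\rm maj}$ of the two-point function $w$, and it assumes that $d_kd_l\le Ch^{k+l}d_{k+l}$. The later work on the spectral condition and on the Euclidean theory \cite{SS2,SS4,Sm} rests on this criterion. Nonlocal series with a positive metric were treated in \cite{SS3}.

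In this approach, the auxiliary scalar product is of Fock type: on the $m$-particle subspace, it is the $m$th tensor power of the one-particle product. We show that the loss of test functions is caused by this choice alone. On any nontrivial space $S^b_a$, local or not, the series (\ref{series}) has a realization in some Krein space if and only if its vacuum expectation values converge absolutely (Theorem 1). For the spaces considered in \cite{SS1}, we replace $w_{\rm maj}$ with $w$ in the criterion and remove the conditions on the coefficients (Theorem 2). It suffices for this to give each $m$-particle subspace an equivalent norm, so the finite-particle states are unaffected. Under regularity conditions that hold for all $S^\beta_\alpha$ with $\beta\ge1$, $\alpha>0$, the new criterion is necessary for a realization in any Krein space. No further choice of majorant can therefore improve it. For the dipole field, we also prove that the same result cannot be reached with any majorant of Fock type (Theorem 3).

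Section 2 fixes the definitions. In Sec.~3, we prove two lemmas on majorants, and in Sec.~4, we use them to construct the state space. Sections 5 and 6 contain the two estimates needed for necessity. The explicit criterion is proved in Sec.~7 and is applied to logarithmic two-point functions in Sec.~8. In Sec.~9, we show by an example that the reduction to the two-point series fails for nonlocal spaces. Section 10 contains concluding remarks.

\section{Operator realizations of Wick series}

A Krein space is a Hilbert space with a scalar product $(\cdot,\cdot)$ and a form $\langle\Phi,\Psi\rangle=(\Phi,\theta\Psi)$, where $\theta$ is a self-adjoint involution. Our initial data are those of \cite{SS1}. A neutral scalar free field $\phi$ in $\dd\ge2$ dimensions acts in the symmetric Fock space $\cH=\bigoplus_m\cH_m$ over a Krein space $\cH_1$, with vacuum $\Psi_0$. The vectors $\phi(f)\Psi_0$, where $f$ runs over the Schwartz space $S$, are dense in $\cH_1$. On these vectors, the forms $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$ have tempered kernels $w(x-x')\ne0$ and $w_{\rm maj}(x,x')$. We assume the spectral condition, but we use neither Lorentz invariance nor a field equation.

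The kernels are boundary values of functions $\w(z)$ and $\w_{\rm maj}(z,z')$ holomorphic in the tubes over $\V_-$ and $\V_-\times\V_+$, where $\V_\pm$ are the open light cones \cite{SS1,SS4}. For $y=\im z$ in a compact subcone,
\begin{equation}
|\w(z)|\le C(1+|z|+|y|^{-1})^q,
\label{temp}
\end{equation}
and $\w_{\rm maj}$ satisfies a similar bound. Since $\overline{\w(z)}=\w(-\bar z)$, the values $\w(-i\tau e_0)$ are real, where $e_0=(1,{\bf 0})$ and $\tau>0$. Throughout, $C$, $c$, and $\lambda$ in estimates denote positive constants that may depend on the fixed parameters.

Let $a_k$ and $b_k$ be logarithmically convex sequences with $a_0=b_0=1$, $a_k^{1/k},b_k^{1/k}\to\infty$, $a_{k+1}\le Ch^ka_k$, and $b_{k+1}\le Ch^kb_k$. The indicator functions $a(r)=\sup_kr^k/a_k$ and $b(s)=\sup_ks^k/b_k$ then satisfy
\begin{equation}
(1+r)a(r)\le Ca(\lambda r),\qquad (1+s)b(s)\le Cb(\lambda s).
\label{mult}
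\end{equation}
The space $E=S^b_a$ is the inductive limit, as $\epsilon\to0$, of the Banach spaces $E_\epsilon$ with norms
$$
\|f\|_\epsilon=\sup_{x,\kappa}\ \epsilon^{|\kappa|}\,|\partial^\kappa f(x)|\,a(\epsilon|x|)/b_{|\kappa|}.
$$
We always suppose that $E\ne\{0\}$, in which case $E$ is dense in $S$. The limit is regular and nuclear (see \cite{Mi}, and Theorem 1.1 and Lemma 4.1 in \cite{DNV}). A nuclear DF space has a nuclear strong dual \cite{Pi}, so each $E_\epsilon$ is embedded in some $E_{\epsilon'}$ by a nuclear map. Hence there are functions $e_i$ with
\begin{equation}
\sum_i\|e_i\|_{\epsilon'}<\infty\quad\mbox{such that each $f\in E_\epsilon$ equals }\sum_ic_ie_i,\quad |c_i|\le\|f\|_\epsilon .
\label{nuc}
\end{equation}
We also use the uniform boundedness principle in the following form. If $u_\alpha$ is a countable family of tempered distributions and the left-hand side of
\begin{equation}
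\sum_\alpha|u_\alpha(f_1\otimes\dots\otimes f_n)|\le C_\epsilon\prod_j\|f_j\|_\epsilon
\label{ub}
\end{equation}
is finite for all $f_j\in E$, then this inequality holds for every $\epsilon$.

As in \cite{SS3}, a series with coefficients $d'_k$ is called {\it subordinate} to (\ref{series}) if $|d_k'|\le C|d_k|$ for all but finitely many $k$. Thus all Wick polynomials are subordinate. Let $D^E$ be the span of $\Psi_0$ and the vectors $\prod_j\wick{\phi^{k_j}}(f_j)\Psi_0$ with $f_j\in E$.

\medskip\noindent{\bf Definition.} Let $\cK$ be a Krein space that contains $D^E$, with its form $\langle\cdot,\cdot\rangle$, as a dense subspace. The series (\ref{series}) is {\it realized on $E$ in $\cK$} if, for all $n$, all subordinate series $d^{(1)},\dots,d^{(n)}$, and all $f_j\in E$, the family
\begin{equation}
d^{(1)}_{k_1}\cdots d^{(n)}_{k_n}\ \wick{\phi^{k_1}}(f_1)\cdots\wick{\phi^{k_n}}(f_n)\Psi_0,\qquad k_1,\dots,k_n\ge0,
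\label{vec}
\end{equation}
is unconditionally summable in $\cK$ and its sum is continuous in each $f_j$.
\medskip

This gives the operator realization of Lemma 1 in \cite{SS1}, by the same argument. Let $\varphi_N(f)$ be the partial sums of a subordinate series. If $\Psi_N\in D^E$, $\Psi_N\to0$, and $\varphi_N(f)\Psi_N\to\Phi$, then $\langle\Omega,\Phi\rangle=\lim\langle\varphi_N(f)^*\Omega,\Psi_N\rangle=0$ for all $\Omega\in D^E$, so $\Phi=0$. The strong graph limits therefore exist. They are operator-valued generalized functions on the common dense invariant domain spanned by $\Psi_0$ and the sums of the families (\ref{vec}).

The Wick theorem reads
\begin{equation}
\Big\langle\Psi_0,\prod_{j=1}^n\wick{\phi^{\kappa_j}}(x_j)\Psi_0\Big\rangle=\sum_K\frac{\kappa!}{K!}W^K,\qquad W^K=\prod_{j<l}w(x_j-x_l)^{k_{jl}}.
\label{wick}
\end{equation}
Here $k_{jl}$ is the number of lines joining the vertices $j$ and $l$, and the sum is over all $K=(k_{jl})$ with $\kappa_j$ lines at the vertex $j$. For $0\le p\le n$, put $m_p(K)=\sum_{j\le p<l}k_{jl}$, and let $W_p^K$ be obtained from $W^K$ by replacing $w(x_j-x_l)$ with $w_{\rm maj}(x_j,x_l)$ for $j\le p<l$. Let $P_m$ be the projection onto $\cH_m$, and let
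$$
\Phi=\wick{\phi^{\kappa_p}}(\bar f_p)\cdots\wick{\phi^{\kappa_1}}(\bar f_1)\Psi_0,\qquad
\Psi=\wick{\phi^{\kappa_{p+1}}}(f_{p+1})\cdots\wick{\phi^{\kappa_n}}(f_n)\Psi_0 .
$$
Normal ordering of both vectors gives, with $f=f_1\otimes\dots\otimes f_n$,
\begin{equation}
\langle P_m\Phi,P_m\Psi\rangle=\sum_{m_p(K)=m}\frac{\kappa!}{K!}W^K(f),\qquad
(P_m\Phi,P_m\Psi)=\sum_{m_p(K)=m}\frac{\kappa!}{K!}W_p^K(f).
\label{graded}
\end{equation}

\section{Two lemmas on majorants}

The connection between Hilbert majorants and continuity properties of the Wightman functional is well known \cite{Y,MS}. So is the passage to a Krein topology by taking the modulus of the Gram operator \cite{MS}. The first lemma is a Schur test combined with the usual diagonal argument for countable inductive limits.

\begin{lemma}
Let $I$ be the disjoint union of countable sets $I_1,I_2,\dots$. Let $g_{\alpha\beta}=g_{\beta\alpha}\ge0$ for $\alpha,\beta\in I$, and let all the sums $N_{rs}=\sum_{\alpha\in I_r,\,\beta\in I_s}g_{\alpha\beta}$ be finite. Then there are weights $\omega_\alpha>0$, summable over each $I_r$, such that
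$$
\sum_{\alpha,\beta}g_{\alpha\beta}|c_\alpha||c_\beta|\le\sum_\alpha\omega_\alpha|c_\alpha|^2
$$
for all families of numbers $c_\alpha$.
\end{lemma}

\pf Put $\tau_s=2^{-s}(1+\max_{r\le s}N_{rs})^{-1}$, so that $\sum_s\tau_sN_{rs}<\infty$ for each $r$. For $\alpha\in I_r$ and $\beta\in I_s$, we have $2|c_\alpha c_\beta|\le(\tau_s/\tau_r)|c_\alpha|^2+(\tau_r/\tau_s)|c_\beta|^2$. The inequality therefore holds with $\omega_\alpha=\tau_r^{-1}\sum_s\tau_s\sum_{\beta\in I_s}g_{\alpha\beta}$. Adding a summable positive family makes the weights positive.\fin

\begin{lemma}
Let $T$ be a bounded operator from a Hilbert space to a Krein space $H$, and let $|\langle Tc,Tc\rangle|\le\|c\|^2$ for all $c$. Then $H$ has an equivalent scalar product $(\cdot,\cdot)'$ for which it is a Krein space with the same form $\langle\cdot,\cdot\rangle$ and $(Tc,Tc)'\le2\|c\|^2$.
\end{lemma}

\pf In this proof, $*$ denotes the Hilbert adjoint. By the polar decomposition, $(TT^*)^{1/2}=TV$ with a contraction $V$. Hence
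$$
\|(TT^*)^{1/2}\theta(TT^*)^{1/2}\|=\|V^*T^*\theta TV\|\le1.
$$
Put $R=(TT^*)^{1/2}+\delta$ and $Q=R\theta R$, where $\delta>0$ is so small that $\|Q\|\le2$. Both operators are self-adjoint and have bounded inverses. Define
$$
(\Phi,\Psi)'=(R^{-1}\Phi,|Q|R^{-1}\Psi),\qquad\theta'=R\,({\rm sgn}\,Q)\,R^{-1}.
$$
The new product is equivalent to the old one, $\theta'$ is a self-adjoint involution for it, and $(\Phi,\theta'\Psi)'=(\Phi,\theta\Psi)$. Finally, $\|R^{-1}T\|^2=\|R^{-1}TT^*R^{-1}\|\le1$, which gives the bound.\fin

The norm of $T$ does not enter the conclusion. This is the reason why $w_{\rm maj}$ will disappear from the criterion.

\section{Construction of the state space}

\begin{theorem}
Let $E=S^b_a$ be nontrivial and let the coefficients $d_k$ be arbitrary. The series $(\ref{series})$ is realized on $E$ in some Krein space if and only if
\begin{equation}
\sum_{k_1,\dots,k_n}\Big|d^{(1)}_{k_1}\cdots d^{(n)}_{k_n}\big\langle\Psi_0,\wick{\phi^{k_1}}(f_1)\cdots\wick{\phi^{k_n}}(f_n)\Psi_0\big\rangle\Big|<\infty
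\label{vev}
\end{equation}
for all $n$, all subordinate series $d^{(j)}$, and all $f_j\in E$.
\end{theorem}

\pf Necessity follows by pairing (\ref{vec}) with $\Psi_0$. For the converse, let $\nu=1,2,\dots$, and put $d_k^{[\nu]}=|d_k|+1$ for $k\le\nu$ and $d_k^{[\nu]}=|d_k|$ for $k>\nu$. These series are subordinate, and every subordinate series is dominated by a multiple of one of them. Let $e_{\nu i}$ be the functions (\ref{nuc}) for $\epsilon=1/\nu$. Enumerate the pairs $(n,\nu)$, $n\ge0$, by one index $r$. Let $I_r$ be a separate copy, for each $r$, of the set of all $\alpha=(k_1,\dots,k_n;i_1,\dots,i_n)$, and put
$$
v_\alpha=\prod_{j=1}^nd^{[\nu]}_{k_j}\,\wick{\phi^{k_j}}(e_{\nu i_j})\,\Psi_0 .
$$
By (\ref{vev}), (\ref{ub}), and (\ref{nuc}), Lemma 1 applies to $g_{\alpha\beta}=|\langle v_\alpha,v_\beta\rangle|$. The matrix $\langle v_\alpha,v_\beta\rangle$ therefore defines a form $(c,Qc')$ on $Y=\ell^2(I,\omega)$, where $Q$ is a self-adjoint contraction. Let $\cK$ be the completion of $Y/\ker Q$ with respect to $(c,|Q|c')$. It is a Krein space with involution ${\rm sgn}\,Q$, and the natural map $Y\to\cK$ is a contraction.

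Let $Y_0\subset Y$ consist of the bounded families that involve only finitely many values of $r,k_1,\dots,k_n$. Since the Wick monomials are tempered, the series $Tc=\sum c_\alpha v_\alpha$ converges absolutely in $\cH$ for $c\in Y_0$, and $\langle Tc,Tc'\rangle=(c,Qc')$. By (\ref{nuc}), $TY_0$ contains $D^E$. Because $D^E$ is dense in $\cH$ and $Y_0$ is dense in $Y$, the conditions $Tc=0$ and $Qc=0$ are equivalent on $Y_0$. This embeds $D^E$ in $\cK$ with its form preserved. The image is dense because it contains all $v_\alpha$.

Now fix a family (\ref{vec}) and take $\nu$ sufficiently large. Expanding each $f_j$ by (\ref{nuc}), we write the member with index $k=(k_1,\dots,k_n)$ as $Tc^{(k)}$. The families $c^{(k)}$ have disjoint supports in a single set $I_r$, and their entries are bounded by $C\prod_j\|f_j\|_{1/\nu}$. Since $\omega$ is summable over $I_r$, the $c^{(k)}$ are unconditionally summable in $Y$, and the norm of their sum is at most $C'\prod_j\|f_j\|_{1/\nu}$. The same is then true of their images in $\cK$.\fin

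Slightly more information allows us to keep the particle structure. By a {\it renormed Fock space}, we mean the Hilbert direct sum of the spaces $\cH_m$, each taken with its form $\langle\cdot,\cdot\rangle$ and with an equivalent scalar product for which it is a Krein space. The finite-particle vectors are the same as in $\cH$, and $\phi$ and its Wick monomials remain tempered fields.

\begin{lemma}
Put $D_K=(\kappa!/K!)\prod_jd^{[\nu]}_{\kappa_j}$, where $\kappa$ is determined by $K$. Suppose that
\begin{equation}
\sum_KD_K|W^K(f)|<\infty,\qquad\sum_{m_p(K)=m}D_K|W^K_p(f)|<\infty
\label{two}
\end{equation}
for all $\nu,n,p,m$ and all $f=f_1\otimes\dots\otimes f_n$ with $f_j\in E$. Then the series $(\ref{series})$ is realized on $E$ in a renormed Fock space.
\end{lemma}

\pf We keep the preceding notation. By (\ref{graded}) and the first condition, Lemma 1 applies to the sets $I_r\times\{0,1,\dots\}$ and the numbers $|\langle P_mv_\alpha,P_{m'}v_\beta\rangle|$. It gives weights $\omega_{\alpha m}$. By the second condition, for each fixed $m$ it also applies to $|(P_mv_\alpha,P_mv_\beta)|$ and gives weights $\omega^{(m)}_\alpha$. Choose $\delta_m>0$ such that $\delta_m\sum_{\alpha\in I_r}\omega^{(m)}_\alpha\le2^{-m}$ for all $r\le m$. Put $\tilde\omega_{\alpha m}=\omega_{\alpha m}+\delta_m\omega^{(m)}_\alpha$. Then $\tilde\omega_\alpha=\sum_m\tilde\omega_{\alpha m}$ is summable over each $I_r$.

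The operator $T_mc=\sum c_\alpha P_mv_\alpha$ is bounded from $\ell^2(I,\tilde\omega_{\cdot\,m})$ to $\cH_m$ and satisfies the hypothesis of Lemma 2. Renorm each $\cH_m$ by that lemma. In the resulting direct sum,
$$
(Tc,Tc)'=\sum_m(T_mc,T_mc)'\le2\sum_\alpha\tilde\omega_\alpha|c_\alpha|^2,\qquad c\in Y_0.
$$
The space $D^E$ is dense there because $D^E\cap\cH_m$ is dense in $\cH_m$. The last paragraph of the preceding proof now applies with $\tilde\omega$ in place of $\omega$.\fin

\section{Bounds for analytic functions from their boundary values}

In Secs.~5--8, we assume that
\begin{equation}
\ln a(r)\le Ce^{\lambda r},\qquad b(s)\le Ce^{\lambda s}.
\label{loc}
\end{equation}
The first inequality expresses the nontriviality of $S^1_a$, and the second the inclusion $S^1_a\subset S^b_a$. This is the class of spaces in Theorem 3 of \cite{SS1}. Put
$$
b^*(t)=\sup_{s\ge0}b(s)e^{-st}\in[1,\infty].
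$$
Restricting the supremum to $s\ge1/t$ changes it by at most a factor $e$. Hence (\ref{mult}) gives
\begin{equation}
t^{-1}b^*(t)\le Cb^*(t/\lambda).
\label{bstar}
\end{equation}

The space $E$ may contain no functions of compact support in either representation. We therefore recover point values by a Cauchy formula with a quenching factor of Carleman's type, at the price of a small remainder.

\begin{lemma}
Let $\Gamma\subset\R^{n\dd}$ be an open convex cone and let $0\ne\eta\in\Gamma$. Let $F_k$, $k\ge1$, be holomorphic functions in the tube over $\Gamma$, with values in Hilbert spaces. Suppose that $\|F_k(z)\|\le[C(1+|z|+|y|^{-1})]^{qk}$ in each compact subcone, and that the boundary values satisfy
$$
\|F_k(f_1\otimes\dots\otimes f_n)\|\le C_\epsilon\,\mu_k\prod_j\|f_j\|_\epsilon
$$
for all $\epsilon>0$. Then for all $\epsilon,\delta>0$, we have
\begin{equation}
\|F_k(x+it\eta)\|\le C_{\epsilon,\delta}\big(e^k\mu_k\,[a(\epsilon r)\,b^*(t/\epsilon)]^n+\delta^k\big)
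\label{point}
\end{equation}
whenever $k\ge1$, $r\ge1$, $|x|\le r$, and $0<t\le2$.
\end{lemma}

\pf Let $D=n\dd$. Choose a basis $\eta_1,\dots,\eta_D\in\Gamma$ with sum $\eta$, and put $z(\zeta)=x+t\sum\zeta_j\eta_j$. The point in question is $z(i,\dots,i)$. Set
$$
\sigma=\Big(\sum|\eta_j|\Big)^{-1},\qquad P=\Lambda r/t,\qquad\rho=(1+3\Lambda/\sigma)r,
$$
where the constant $\Lambda\ge6$ is fixed below. Denoting the Cartesian coordinates of $z$ by $z^j$, define
$$
\chi(\zeta)=\frac{1}{2\pi i(\zeta-i)}\exp\Big\{\frac{k}{4D}\Big[i(\zeta-i)-\frac{(\zeta-i)^2}{2P}\Big]\Big\},\qquad
H(z)=\prod_{j=1}^D\exp(-e^{-\sigma\rho}\cosh\sigma z^j).
$$
Let $\Pi$ be the rectangle $|\re\zeta|\le P$, $1/2\le\im\zeta\le1+P$, and let $\ell$ be the line containing its lower side. On $\Pi^D$, we have $|z(\zeta)|\le\rho$ and therefore $e^{-D}\le|H|\le e^D$. If all $|\im\zeta_j|\le1/2$, then $|\im z(\zeta)|\le1/\sigma$ and $|H|\le1$. By the Cauchy formula,
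\begin{equation}
(F_kH)(x+it\eta)=\int_{(\partial\Pi)^D}(F_kH)(z(\zeta))\prod_j\chi(\zeta_j)\di\zeta .
\label{cauchy}
\end{equation}

We first replace $(\partial\Pi)^D$ with $\ell^D$. For $\zeta-i=\xi+i\upsilon$, the real part of the square bracket in $\chi$ is $-\upsilon+(\upsilon^2-\xi^2)/2P$. It is at most $1$ on $\partial\Pi\cup\ell$, at most $1-P/2$ on the three other sides of $\Pi$, and at most $1-|\xi|/2$ on $\ell\setminus\Pi$. Thus, at a point belonging to only one of the two contours, the number $R=\max_j|\zeta_j-i|$ is at least $P$, and
$$
\prod_j|\chi(\zeta_j)|\le e^{k/4-kR/12D},\qquad\|F_k(z(\zeta))\|\le(CR)^{qk},
$$
with $C$ independent of $\Lambda$. The part of either contour where $R\le R_0$ has measure $O(R_0^D)$. Since $P\ge\Lambda/2$, we can fix $\Lambda$ so that the replacement changes (\ref{cauchy}) by at most $C\delta^k$.

By a shift of the plane of integration, the integral over $\ell^D$ equals the boundary value $F_k(Hg)$. Here $g(z(\zeta))=ct^{-D}\prod_j\chi(\zeta_j)$, and the constant $c$ is determined by the basis. For $|\im\zeta|\le1/2$, we have $|\chi(\zeta)|\le\exp\{\frac{k}{4D}(2-\xi^2/2P)\}$. Consequently,
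$$
g(x')=\int\tilde g(p)e^{ipx'}\di p,\qquad|\tilde g(p)|\le Ce^{k/2}P^{D/2}e^{-ct|p|}.
$$

Next, $H=h^{\otimes n}$ with a function $h$ on $\R^\dd$. The Cauchy inequalities on polydisks of radius $1/\sigma$ give
$$
|\partial^\kappa h(x')|\le\kappa!\,\sigma^{|\kappa|}\exp\big(-\tfrac1{11}e^{\sigma(|x'|_\infty-\rho)}\big).
$$
If $\epsilon$ is small, then by (\ref{loc}) the last factor is at most $C/a(\epsilon|x'|)$ for $|x'|_\infty\ge2\rho$. Also, (\ref{loc}) implies $l!\le C(2\epsilon)^{-l}b_l$. Using the Leibniz formula together with $|p|^l\le(2\epsilon)^{-l}b_l\,b(2\epsilon|p|)$ and $b_jb_l\le b_{j+l}$, we obtain
$$
\|he^{ip\,\cdot}\|_\epsilon\le Ca(2\sqrt\dd\,\epsilon\rho)\,b(2\epsilon|p|).
$$
Since $He^{ip\,\cdot}$ is a tensor product, the hypothesis now yields
$$
\|F_k(Hg)\|\le\int|\tilde g(p)|\,\|F_k(He^{ip\,\cdot})\|\di p\le Ce^{k/2}\mu_kP^{D/2}t^{-D}\big[a(\lambda\epsilon r)\,b^*(t/\lambda\epsilon)\big]^n,
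$$
where $\lambda$ is independent of $\epsilon$. The powers of $r$ and $1/t$ are absorbed by (\ref{mult}) and (\ref{bstar}). As $\epsilon$ is arbitrarily small, (\ref{point}) follows.\fin

\section{A lower bound for vacuum expectation values}

Let ${\cal W}_{n,k}(z)$ be the analytic function whose boundary value is (\ref{wick}) with all $\kappa_j=k$. It is holomorphic in the tube over $\Gamma_n=\{y:\ y_{j+1}-y_j\in\V_+,\ j<n\}$. We need a lower bound for it, and without positivity the terms of the Wick sum may cancel. We first control this cancellation in a model situation.

Consider two groups of $n$ vertices, with $k$ legs at each vertex. Give weight $B_{jl}$ to a line from the vertex $j$ of the first group to the vertex $l$ of the second. Give weight $A_{jl}$ to a line between the vertices $j<l$ of either group. Let $Z_k(B,A)$ be the Wick sum (\ref{wick}) with these weights. If ${\bf 1}$ is the matrix with all entries $1$, then $Z_k({\bf 1},0)=(nk)!$.

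\begin{lemma}
For every $n\ge2$, there are $\gamma\in(0,1/16]$ and $k_0$ with the following property. Let the $A_{jl}$ be real, all $\ge0$ or all $\le0$, with $|A_{jl}|\le\gamma$. Let $Y(u)$ and $B_{jl}(u)$ be continuous complex functions on $[0,1]$ such that
$$
|Y(u)|\ge|Y(0)|=1/8,\qquad|Y(1)|=1,\qquad|B_{jl}(u)-Y(u)|\le\gamma.
$$
Then $\max_u|Z_k(B(u),A)|\ge(nk)!\,16^{-nk}$ for $k\ge k_0$.
\end{lemma}

\pf We write $o(1)$ for quantities that are uniformly small when $\gamma$ and $1/k$ are small, with $n$ fixed.

{\it Reduction to one variable.} For complex parameters $\varpi=(B,A',A'')$, put
$$
\Phi_\varpi(\xi,\zeta)=\Big(\sum_{j,l}B_{jl}\xi_j\zeta_l+\sum_{j<l}(A'_{jl}\xi_j\xi_l+A''_{jl}\zeta_j\zeta_l)\Big)^n\Big/\prod_j\xi_j\zeta_j .
$$
By the multinomial formula, $Z_k(B,A)$ is $k!^{2n}/(nk)!$ times the mean of $\Phi_{(B,A,A)}^k$ over the torus $|\xi_j|=|\zeta_j|=1$. Let $J_k(\varpi)$ be the mean of $\Phi_\varpi^k$ over the subtorus $\xi_1=\zeta_1=1$.

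For $\varpi_0=({\bf 1},0,0)$, the function $|\Phi_{\varpi_0}|$ has a unique maximum on this subtorus, at $\xi_j=\zeta_j=1$. This is a critical point of $\ln\Phi_{\varpi_0}$. In the angles $\vartheta_j$ of either group, the Hessian is $-\sum\vartheta_j^2+(\sum\vartheta_j)^2/n$, which is negative definite for $\vartheta_1=0$. For $\varpi$ in a small polydisk about $\varpi_0$, shift the subtorus through the nearby complex critical point. The modulus of $\Phi_\varpi$ still has its unique nondegenerate maximum there. Laplace's method gives, uniformly as $k\to\infty$,
$$
J_k(\varpi)\sim c(\varpi)\,k^{1-n}e^{kS(\varpi)},
$$
where $c(\varpi)$ is continuous and nonzero and $S(\varpi)$ is the critical value of $\ln\Phi_\varpi$. Hence, for large $k$, we have $J_k(\varpi)=J_k(\varpi_0)e^{kS_k(\varpi)}$, where the holomorphic functions $S_k$ converge uniformly to $S-S(\varpi_0)$. At $\varpi_0$, the derivatives of $S$ with respect to $A'_{jl}$ and $A''_{jl}$ all equal $1/n$.

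Factoring out $\xi_1$ and $\zeta_1$ and putting $\xi_1/\zeta_1=e^{i\psi}$, we find
$$
Z_k(B,A)=(nk)!\,Y^{nk}\,\frac1{2\pi}\int_0^{2\pi}\exp\big\{kS_k(B/Y,\,e^{i\psi}A/Y,\,e^{-i\psi}A/Y)\big\}\di\psi .
$$
Since $S_k(B/Y,0,0)=o(1)$, the assertion is clear for $A=0$. Otherwise, because the $A_{jl}$ have one sign, the exponent can be written as
$$
kS_k(B/Y,0,0)+\sigma\chi(\psi),\qquad\sigma=\frac{2k}{nY}\sum_{j<l}A_{jl}.
$$
Here $|\sigma|\le k$ for small $\gamma$. The function $\chi$ is periodic, holomorphic, and equal to $\cos\psi+o(1)$ in the strip $|\im\psi|\le1$, and it depends continuously on $u$.

{\it Comparison with a Bessel function.} Let $\alpha\pm\beta$ be the critical values of $\chi$ near $\psi=0$ and $\psi=\pi$. They are continuous in $u$, with $\alpha=o(1)$ and $\beta=1+o(1)$. Put $\tilde\chi=(\chi-\alpha)/\beta$. By Rouch\'e's theorem, the only zeros of $1-\tilde\chi^2$ in a smaller strip are double zeros at these critical points. It therefore has a periodic holomorphic square root equal to $\sin\psi+o(1)$. The relation $e^{i\vartheta}=\tilde\chi+i(1-\tilde\chi^2)^{1/2}$ defines a holomorphic change of variable close to the identity, with $\chi=\alpha+\beta\cos\vartheta$. Putting $x=\sigma\beta$, we obtain
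$$
\int_0^{2\pi}e^{\sigma\chi}\di\psi=e^{\sigma\alpha}\int_0^{2\pi}e^{x\cos\vartheta}(1+p(\vartheta))\di\vartheta,\qquad\|p\|_{C^1}=o(1).
$$
The term containing $p$ is at most $C\|p\|_{C^1}{\cal E}(x)$, where ${\cal E}(x)=e^{|\re x|}(1+|x|)^{-1/2}$. For $|\re x|\ge|\im x|$, this follows by taking absolute values. Otherwise, it follows from van der Corput's lemma, since $e^{\re x\cos\vartheta}p(\vartheta)$ has supremum and variation at most $Ce^{|\re x|}\|p\|_{C^1}$. The other term is $2\pi I_0(x)$, where $I_0$ is the modified Bessel function. We claim that
\begin{equation}
|I_0(x)|\ge c\,{\cal E}(x)\qquad\mbox{if }|x|\le\pi/4\ \mbox{ or }\ |x|\in\pi/4+\pi{\mathbb N}.
\label{bessel}
\end{equation}
Indeed, $I_0$ is even, and for $\re z\ge0$,
$$
I_0(iz)=(2/\pi z)^{1/2}\big[\cos(z-\pi/4)+O(e^{|\im z|}/|z|)\big].
$$
This gives (\ref{bessel}) on the large circles. On the remaining compact set, $I_0$ does not vanish, because the moduli of its zeros lie in the intervals $(j\pi+3\pi/4,\,j\pi+7\pi/8)$, $j\ge0$ (see Chaps.~7 and 15 in \cite{Wa}).

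Finally, $|x(0)|/|x(1)|=8+o(1)>5$. Hence $x(u)$ belongs to the set in (\ref{bessel}) for some $u$. For that $u$,
$$
|Z_k(B(u),A)|\ge c\,(nk)!\,8^{-nk}e^{-o(1)k}(1+2k)^{-1/2},
$$
which proves the lemma.\fin

\begin{lemma}
For every $L\ge1$, there are a number $k_0$ and a finite set of pairs $(n,\eta)$, with $n$ even and $\eta\in\Gamma_n$, having the following property. If $|x|\le r$, $0<\tau\le1$, and $k\ge k_0$, then
\begin{equation}
|{\cal W}_{n,k}(\xi+it\eta)|\ge\big(k!\,L^k|\w(x-i\tau e_0)|^k\big)^{n/2}
\label{lower}
\end{equation}
for one of these pairs, some $t\in[\tau/2,2\tau]$, and some real $\xi$ with all $|\xi_j|\le r+1$.
\end{lemma}

\pf Put $X=|\w(x-i\tau e_0)|$; we may suppose that $X>0$. Choose an integer $n_1\ge16eL$, take $\gamma$ and $k_0$ from Lemma 5 for $n_1$, and choose an integer $n_2\ge\max(n_1,eL/\gamma)$. We shall use the inequality $(nk)!\ge(n/e)^{nk}k!^n$. By Ramsey's theorem, there is an $N$ such that every coloring of the pairs of $N$ points with four colors has a monochromatic subset of $2n_2$ points.

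If $|\w(x'-ite_0)|\ge LX$ for some $|x'|\le r+1$ and $t\in[\tau/2,2\tau]$, then (\ref{lower}) holds with $n=2$ and $\eta=(0,e_0)$. Suppose that this is not so. The Schwarz lemma in the variable $z^0$, on a disk of radius $\tau/2$, gives
\begin{equation}
|\w(x'-i(\tau+s)e_0)-\w(x'-i\tau e_0)|\le\gamma X\qquad(|x'|\le r,\ |s|\le\gamma\tau/4L).
\label{osc}
\end{equation}
Consider the points $s_j=j\gamma\tau/(4LN)$, $1\le j\le N$. Color a pair $j<l$ according to whether the real number $\w(-i(s_l-s_j)e_0)$ is negative and whether its modulus exceeds $\gamma X$. Select a monochromatic subset and renumber it as $s_1<\dots<s_{2n_2}$.

If the moduli exceed $\gamma X$, take $z_j=is_je_0$, $1\le j\le2n_2$. All terms of the Wick sum have the same sign. The pairings between the first $n_2$ and the last $n_2$ vertices already give
$$
|{\cal W}_{2n_2,k}(z)|\ge(n_2k)!\,(\gamma X)^{n_2k}\ge(k!\,L^kX^k)^{n_2}.
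$$

If the moduli are at most $\gamma X$, take
$$
z_j=x'+is_je_0,\qquad z_{n_1+j}=i(\tau+s_j)e_0,\qquad1\le j\le n_1,
$$
with $x'$ on the segment $[0,x]$. Then ${\cal W}_{2n_1,k}(z)=X^{n_1k}Z_k(B,A)$, where $A$ is independent of $x'$ and satisfies the hypothesis of Lemma 5. By (\ref{osc}), $|B_{jl}-Y|\le\gamma$ with $Y=\w(x'-i\tau e_0)/X$. It remains to find $x'$ with $|Z_k|\ge(n_1k)!\,16^{-n_1k}$.

If $|Y|\ge1/8$ at $x'=0$, we take this point. The $B_{jl}$ are then real, of one sign, and at least $1/16$ in modulus. Every pairing has equally many lines inside the two groups, so all terms again have the same sign, and the bound follows. If $|Y|<1/8$ at $x'=0$, we apply Lemma 5 to the part of the segment from the last point where $|Y|=1/8$ to the endpoint $x$.

In these configurations, $\im z=\tau\eta$, and $\eta$ ranges over a finite set that depends only on $L$.\fin

\section{The convergence criterion}

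The series and the field enter the criterion through the functions
$$
G(X)=1+\sum_{k\ge1}k!\,|d_k|^2X^k,\qquad
M(r,t)=\max\{|\w(x-i\tau e_0)|:\ |x|\le r,\ t\le\tau\le1\},
$$
where $r\ge1$ and $0<t\le1$. Since $w\ne0$, we have $0<M(1,1)\le M(r,t)\le C(r/t)^q$.

\begin{theorem}
Let $E=S^b_a$ satisfy $(\ref{loc})$, and let the coefficients $d_k$ be arbitrary complex numbers. Consider the following statements.
\begin{itemize}
\item[{\rm(A)}] For all $L,N,\epsilon>0$,
\begin{equation}
\inf_{0<t\le1}\ \sup_{r\ge1}\ e^{st}\,\frac{G(LM(r,t))^N}{a(\epsilon r)}\le C_{L,N,\epsilon}\,b(\epsilon s)\qquad(s\ge0).
\label{crit}
\end{equation}
\item[{\rm(B)}] The series $(\ref{series})$ is realized on $E$ in a renormed Fock space.
\item[{\rm(C)}] The series $(\ref{series})$ is realized on $E$ in some Krein space.
\item[{\rm(D)}] $\sum_kL^kk!\,|d_k|^2\,\big|\int w(x-x')^kf(x)g(x')\di x\di x'\big|<\infty$ for all $L>0$ and $f,g\in E$.
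\end{itemize}
Then {\rm(A)} implies {\rm(B)}, {\rm(C)}, and {\rm(D)}.

Suppose in addition that $\ln b(s)\le\beta(s)\le C+\ln b(\lambda s)$ for some concave function $\beta$, and that at least one of the two conditions
\begin{gather}
a(r)^2\le Ca(\lambda r)\quad\mbox{and}\quad b(s)^2\le Cb(\lambda s),\label{reg1}\\
|d_kd_l|\le Ch^{k+l}|d_{k+l}|\qquad(k,l\ge1)\label{reg2}
\end{gather}
holds. Then all four statements are equivalent. In particular, they are equivalent for arbitrary coefficients on every $S^\beta_\alpha$ with $\beta\ge1$, $\alpha>0$.
\end{theorem}

\pf {\it Sufficiency.} We use Theorem 1 of \cite{SS1}, which states the following for spaces satisfying (\ref{loc}). Let $v_K$ be a countable family of tempered boundary values of functions ${\bf v}_K$, holomorphic in the tube over an open convex cone $V$ and polynomially bounded for $y$ in compact subsets of $V$. If for some $\eta\in V$ and all $\delta,\epsilon,A>0$
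\begin{equation}
\sum_K\inf_{0<t<\delta}e^{st}\int\frac{|{\bf v}_K(x+it\eta)|}{a(|x|/A)}\di x\le C_{\delta,\epsilon,A}\,b(\epsilon s),
\label{ss}
\end{equation}
then the family $v_K$ is unconditionally summable in the dual of $S^b_a$.

We apply this to each of the two families in (\ref{two}). It suffices to consider $1\le p<n$. Take $V=\{y\in\Gamma_n:\ y_p\in\V_-,\ y_{p+1}\in\V_+\}$ and $\eta_j=(j-p-\frac12)e_0/n$. At $x+it\eta$, $0<t\le1$, every factor $\w$ is bounded by $X=M(1+2|x|,t/n)$. Every factor $\w_{\rm maj}$ is bounded by a power of $(1+|x|)/t$, up to a constant, and in the second family the number of these factors is the fixed number $m$.

The multinomial formula gives $\kappa!\le n^{|\kappa|}K!^2$, and at most $n^{|\kappa|}$ multi-indices $K$ correspond to a given $\kappa$. Together with the Cauchy--Schwarz inequality, this yields
$$
\sum_KD_KX^{|K|}\le\Big(\sum_k(n^3X)^{k/2}\sqrt{k!}\,d_k^{[\nu]}\Big)^n\le C(1+X)^{\nu n}G(2n^3X)^n .
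$$
For either family, we therefore have, with some $q'$,
\begin{equation}
\sum_K|{\bf v}_K(x+it\eta)|\le C\Big(\frac{1+|x|}t\Big)^{q'}G\big(2n^3M(1+2|x|,t/n)\big)^n .
\label{sum}
\end{equation}
By (A), for each small $\epsilon$ and each $s\ge1$, there is a $\tau\in(0,1]$ such that
$$
e^{ns\tau}G(2n^3M(r,\tau))^n\le Ca(\epsilon r)b(\epsilon s)\qquad\mbox{for all }r\ge1 .
$$
Since $M$ decreases in $\tau$, we may suppose that $\tau\ge1/s$, at the cost of a factor $e^n$. Taking $r=1$ and using (\ref{loc}), we get $ns\tau\le C+\lambda\epsilon s$. Thus $t=n\tau<\min(\delta,1)$ if $\epsilon$ is small and $s$ is large. Substitute this $t$ in (\ref{sum}). The powers of $1+|x|$ and of $1/t\le s$ are absorbed by (\ref{mult}), and we obtain (\ref{ss}) for large $s$. It then holds for all $s$, because its left-hand side increases with $s$.

This proves (\ref{two}), so Lemma 3 gives (B), and hence (C). Condition (A) is unchanged when $d_k$ is replaced with $L^kd_k$, so the case $n=2$ of (\ref{two}) gives (D).

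{\it Necessity.} Assume (C). We apply Lemma 4 to $F_k={\cal W}_{n,k}/k!^{n/2}$ with $n$ even. The number of pairings of $nk$ legs is at most $\sqrt{(nk)!}\le n^{nk/2}k!^{n/2}$, so the first hypothesis of the lemma follows from (\ref{temp}). By (\ref{vev}) and (\ref{ub}), the second holds with $\mu_k=(k!|d_k|^2)^{-n/2}$, where we omit those $k$ for which $d_k=0$.

Fix $L$ and apply Lemma 6 at a point where the maximum $X=M(r,t)$ is attained. Comparing (\ref{lower}) with (\ref{point}), we obtain
$$
(LX)^{nk/2}\le C\big(e^k(k!|d_k|^2)^{-n/2}[a(\epsilon r)b^*(t/\epsilon)]^n+\delta^k\big)
$$
for $k\ge k_0$ and one of finitely many $n\ge2$. Since $X\ge M(1,1)$, we can choose $\delta$ so that the last term is absorbed by the left-hand side for all large $k$, uniformly in $r$ and $t$. Hence
\begin{equation}
k!\,|d_k|^2(LX/e)^k\le C[a(\epsilon r)b^*(t/\epsilon)]^2 .
\label{term}
\end{equation}
For the finitely many remaining $k$, this follows from (\ref{temp}), (\ref{mult}), and (\ref{bstar}). If (D) is assumed instead of (C), then (\ref{term}) follows in the same way from Lemma 4 alone, with $n=2$, $F_k=\w(z_1-z_2)^k$, and $\mu_k=(L^kk!|d_k|^2)^{-1}$.

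Because $L$ is arbitrary, summing (\ref{term}) gives $G(LM(r,t))\le C[a(\epsilon r)b^*(t/\epsilon)]^2$ for all $L$ and $\epsilon$. Condition (\ref{reg1}) implies $b^*(t)^2\le Cb^*(2t/\lambda)$, and condition (\ref{reg2}) implies $G(X)^2\le CG(\lambda X)$. In either case, iteration gives
$$
G(LM(r,t))^N\le C\,a(\epsilon r)\,b^*(t/\epsilon)\qquad\mbox{for all }L,N,\epsilon .
$$
The right derivative $\beta'$ is positive and nonincreasing. Put $\sigma=\max(1,\epsilon s)$ and $t=\epsilon\beta'(\sigma)$, so that $t\le1$ for small $\epsilon$. By concavity, $\ln b^*(\beta'(\sigma))\le\beta(\sigma)-\sigma\beta'(\sigma)$. Hence $e^{st}b^*(t/\epsilon)\le e^{\beta(\sigma)}\le Cb(\lambda\epsilon s)$, which proves (A).\fin

\noindent{\bf Remark.} The hypotheses of Theorem 3 in \cite{SS1} imply (A). They include (\ref{reg2}), $d_k\ge0$, $d_0=1$, and a bound on $\w_{\rm maj}$ by monotonic functions $w_{IR}$ and $w_{UV}$. As shown there, this bound is inherited by $\w$, so that $M(r,t)\le C(1+w_{IR}(2r+1)+w_{UV}(t))$. With $\tilde G(X)=\sum_kk!\,d_{2k}X^k$, condition (\ref{reg2}) then gives
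$$
G(LM(r,t))^N\le C\,\tilde G(L'w_{IR}(2r+1))\,\tilde G(L'w_{UV}(t)).
$$
The remaining hypotheses of that theorem are $\tilde G(L'w_{IR}(r))\le Ca(\epsilon r)$ and $\inf_te^{st}\tilde G(L'w_{UV}(t))\le Cb(\epsilon s)$ for all $L'$ and $\epsilon$. They yield (\ref{crit}).

\section{The two-dimensional massless field and the dipole field}

Let
\begin{equation}
\w(z)=c_0\ln(-\varkappa^2z^2),
\label{log}
\end{equation}
where $c_0\ne0$ is real and $\varkappa>0$. This covers the massless field for $\dd=2$ and the dipole field for $\dd=4$. In both cases, $M(r,t)$ lies between two constant multiples of $1+\ln(r/t)$.

Take $d_k=k!^{-1/\rho}$, $0<\rho<2$. Then $\ln G(X)$ is comparable to $X^{\rho/(2-\rho)}$ for large $X$, and (A) becomes
\begin{equation}
(\ln r)^{\rho/(2-\rho)}=o(\ln a(r)),\qquad(\ln s)^{\rho/(2-\rho)}=o(\ln b(s)).
\label{ex}
\end{equation}
For $\dd=2$, the infrared exponent obtained in Sec.~7 of \cite{SS1} is $2\rho/(2-\rho)$, so it is now halved.

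By (\ref{mult}), every indicator function satisfies $\ln a(r)\ge c(\ln r)^2-C$ for $r\ge1$. Hence (\ref{ex}) holds automatically for $\rho<4/3$. All the exponentials $\wick{e^{g\phi}}$, $g\in{\mathbb C}$, are subordinate to the series with $\rho=5/4$. They are thus realized together, in a renormed Fock space, on every $S^b_a$ satisfying (\ref{loc}). This includes the spaces $S^\beta_\alpha$ with $\alpha,\beta>1$, which contain functions of compact support in each of the two representations.

The need for analytic test functions in momentum space was found for the dipole exponential in \cite{MoS,Mo}. The next theorem shows that it persists for every one-particle majorant, so the renorming cannot be avoided.

\begin{theorem}
Let $\dd=4$, let $\w$ be given by $(\ref{log})$, and let $\cH$ be the Fock space defined by any majorant $w_{\rm maj}$ as in Sec.~$2$. Let $S^b_a$ satisfy $(\ref{loc})$ and let $g\ne0$. If the series for $\wick{e^{g\phi}}(f)\Psi_0$ converges in $\cH$ for all $f\in S^b_a$, then $\ln a(r)/r\to\infty$. In particular, the Fourier transforms of all test functions are entire.
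\end{theorem}

\pf The function $u(z)=\phi(z)\Psi_0$ is holomorphic for $\im z\in\V_+$. It satisfies $\langle u(z),u(z')\rangle=\w(\bar z-z')$ and $\|u(z)\|^2=\w_{\rm maj}(\bar z,z)$. Put $U(r)=\max_{|x|\le r}\|u(x+ie_0)\|$. We have $\|\wick{\phi^k}(f)\Psi_0\|=\sqrt{k!}\,\|u^{\otimes k}(f)\|$. By uniform boundedness, Lemma 4 therefore applies to $F_k=u^{\otimes k}$ with $n=1$ and $\mu_k=\sqrt{k!}\,|g|^{-k}$. For $t=\delta=1$ and small $\epsilon$, it gives $(|g|U(r)/e)^k/\sqrt{k!}\le C_\epsilon a(\epsilon r)$. Taking the supremum over $k$, we obtain
$$
\ln a(\epsilon r)\ge cU(r)^2-C_\epsilon,
$$
with $c$ independent of $\epsilon$. It remains to prove that $U(T)^2\ge cT$ for large $T$.

Let $\psi$ be a smooth radial function on $\R^4$, positive for $|x|<1$ and zero elsewhere. Put $v(x)=\psi(x/T)u(x+ie_0)$. Then
$$
\int\langle v(x+\xi),v(x)\rangle\di x=T^4(\psi*\psi)(\xi/T)\,\w(\xi-2ie_0).
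$$
Integrate this identity against the measure
$$
\delta(\xi^0-T)\,|\boldsymbol\xi|^{-1}\big[\delta(|\boldsymbol\xi|-T)-\delta(|\boldsymbol\xi|-T-1)\big].
$$
Its Fourier transform has modulus $4\pi|\sin T|{\bf p}|-\sin(T+1)|{\bf p}||/|{\bf p}|\le4\pi$. By the Plancherel theorem, the left-hand side therefore gives at most $4\pi\int\|v\|^2\di x\le CT^4U(T)^2$.

On the sphere $|\boldsymbol\xi|=T+j$, $j=0,1$, we have
$$
\w(\xi-2ie_0)=c_0\ln\big[\varkappa^2(j+2i)(2T+j-2i)\big].
$$
On both spheres, $(\psi*\psi)(\xi/T)=c_1+O(1/T)$ with $c_1>0$. The right-hand side therefore gives
$$
4\pi T^4\Big(c_0c_1T\ln\frac{2i}{1+2i}+O(\ln T)\Big).
$$
Hence $U(T)^2\ge cT$.\fin

\section{A nonlocal example}

Theorem 1 holds without (\ref{loc}), and one may ask whether the equivalence of (C) and (D) does too. In the generality of Sec.~2, it does not.

\begin{theorem}
There are a two-point function $w$ and coefficients $d_k$ for which {\rm(D)} holds on $S^{1/3}_7$ but {\rm(C)} fails.
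\end{theorem}

\pf Let $v(x)=\int\tilde v(p)e^{-ipx}\di p$, where $\tilde v\ge0$ has integral $1$ and compact support in $\V_+\cap\{p^0\ge1\}$. We take $\tilde v$ in a Gevrey class so that $|v(x)|\le Ce^{-|x|^{1/2}}$. Put $k_1=2$, $k_{\nu+1}=2^{k_\nu}$, $\varepsilon_\nu=\exp(-k_\nu^{3/2})$, $\xi_\nu=k_\nu^7e_0$, and
$$
w(x)=\sum_\nu\varepsilon_\nu\big[v((x-\xi_\nu)/k_\nu)+v((x+\xi_\nu)/k_\nu)\big].
$$
The spectral density of $w$ is real, has bounded support in $\bar\V_+$, and has $L^1$ norm at most $2\sum\varepsilon_\nu<1$. Its modulus defines a majorant. Set $k!\,d_k^2=(k\varepsilon_\nu)^{-k}$ for $k=k_\nu$, and $d_k=0$ for all other $k$.

Let $k=k_\nu$ be large, and let $w_<$ be the sum of the first $\nu-1$ terms of $w$. For $|x|\le k^7/2$, we have $w-w_<=O(e^{-k^3/2})$. For $|x|\ge k^7/2$, we have $w_<=O(e^{-k^3/2})$ and $w=\varepsilon_\nu v((x\mp\xi_\nu)/k)+O(e^{-k^3/2})$, with the nearer of the two centers. Thus, for $j=k-1$ and $j=k$, the functions $R_j=\varepsilon_\nu^{-j}(w^j-w_<^j)$ are uniformly bounded. Moreover, $R_j(\xi_\nu+x)\to e^{-i\bar px}$ as $\nu\to\infty$, where $\bar p=\int p\,\tilde v(p)\di p$.

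The spectrum of $w_<^j$ lies in $p^0\ge(k-1)/\log_2k$, while the Fourier transforms of the test functions are $O(e^{-c|p|^3})$. The contribution of $w_<^j$ to the integrals below is therefore $o(\varepsilon_\nu^k)$, uniformly under translations of the test functions. In particular, the $k$th term in (D) is $O(L^kk^{-k})$, and (D) holds.

Writing $w_{jl}=w(x_j-x_l)$, we have
$$
\langle\Psi_0,\phi(x_1)\wick{\phi^k}(x_2)\wick{\phi^k}(x_3)\phi(x_4)\Psi_0\rangle=k!\,w_{14}w_{23}^k+k\,k!\,(w_{12}w_{34}+w_{13}w_{24})w_{23}^{k-1}.
$$
Multiply by $d_k^2$ and integrate with $f_1(x_1-\xi_\nu)f_2(x_2-\xi_\nu)f_3(x_3)f_4(x_4)$. By dominated convergence, the result is
$$
k^{1-k}\varepsilon_\nu^{-1}\Big(\int w_{12}w_{34}\,e^{-i\bar p(x_2-x_3)}\prod_jf_j(x_j)\di x_j+o(1)\Big).
$$
The integral is nonzero for suitable $f_j\in S^{1/3}_7$, and the expression then exceeds $\exp(k^{3/2}/2)$ in modulus. For a fixed small $\epsilon$, the norms of the translated test functions are only $e^{O(k)}$. This contradicts (\ref{ub}). Hence (\ref{vev}) fails, and so does (C).\fin

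\section{Conclusion}

Once the Hilbert topology at infinite particle number may be adapted to the series, an indefinite metric costs no Gelfand--Shilov test functions beyond those already excluded by the Wightman functions. For regular local spaces, the admissible test functions are determined by the growth of $\w$ through (\ref{crit}), and the realization preserves the particle-number decomposition. What is given up is the tensor-power form of the auxiliary scalar product, which by Theorem 3 cannot in general be kept.

Some questions remain open. Our renorming depends on the series and on the test function space, and we do not know when a single renorming serves all the series admissible on a given space. The necessity of (\ref{crit}) has been proved only under the regularity conditions in Theorem 2. For nonlocal spaces, the exact condition is (\ref{vev}), and Theorem 4 shows that it cannot in general be reduced to (D). That example is not Lorentz invariant, however, so such a reduction may still be possible for covariant fields.

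\end{document}
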